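\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{teor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Minimal normal subgroups of $\sigma$-elementary groups]{On the minimal normal subgroups of $\sigma$-elementary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\sigma(G)$ denote the least number of proper subgroups needed to cover a finite group $G$. A noncyclic group $G$ is called $\sigma$-elementary if $\sigma(G)<\sigma(G/N)$ for every nontrivial normal subgroup $N$. We prove the conjecture of Detomi and Lucchini that every nonabelian $\sigma$-elementary group is primitive and has a unique minimal normal subgroup. When this subgroup is nonabelian, we express $\sigma(G)$, up to an error of smaller order, in terms of a section of $G$ which is cyclic modulo its socle. We also show that, for a family of $\sigma$-elementary groups which are nonsolvable modulo the socle, $\sigma(G)$ is asymptotic to the largest size of a pairwise generating set.
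\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. A covering of a group $G$ is a family of proper subgroups with union $G$. The covering number $\sigma(G)$, introduced by J.H.E.~Cohn \cite{Cohn}, is the least size of a covering, with $\sigma(G)=\infty$ for cyclic $G$. It was computed for solvable groups by M.J.~Tomkinson \cite{Tom}. Coverings of a quotient lift to $G$, so $\sigma(G)\leq\sigma(G/N)$ for every normal subgroup $N$. A noncyclic group is called $\sigma$-elementary if this inequality is strict whenever $N\neq1$. Every noncyclic group has a $\sigma$-elementary quotient with the same covering number. The abelian $\sigma$-elementary groups are the groups $C_p\times C_p$ with $p$ prime.

Recall that a group is monolithic if it has a unique minimal normal subgroup, and primitive if it has a core-free maximal subgroup. In 2008 E.~Detomi and A.~Lucchini \cite{DL} conjectured that every nonabelian $\sigma$-elementary group $G$ has both properties (see also \cite{Gar,GKS}). They proved that $G$ has at most one abelian minimal normal subgroup. They also proved that, if there is none, then either $G$ is monolithic with $G/\soc(G)$ cyclic, or $G/\soc(G)$ is nonsolvable and its nonabelian composition factors are alternating groups of odd degree. M.~Garonzi and A.~Lucchini \cite{GL} settled the case of direct products. Garonzi \cite{Gar} obtained the conclusion under additional hypotheses on the simple factors of the socle, and M.~Garonzi, L.-C.~Kappe and E.~Swartz \cite{GKS} verified it for $\sigma(G)\leq129$.

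We prove the conjecture in full.

\begin{teor}\label{main}
Every nonabelian $\sigma$-elementary group is monolithic and primitive.
\end{teor}

In particular the following reduction, on which the classification of the covering numbers up to $129$ in \cite{GKS} rests, holds without any bound.

\begin{cor}\label{degree}
If $n>3$ is the covering number of a group, then it is the covering number of a primitive permutation group of degree at most $n$.
\end{cor}

The proof also gives the value of $\sigma(G)$ up to a small error. Let $Y$ be a monolithic group with nonabelian socle $T$ and with $Y/T$ cyclic. For a positive integer $k$ put
$$\beta_k(Y):=\min_{\mathscr U}\sum_{U\in\mathscr U}|Y:U|^{k-1},$$
where $\mathscr U$ runs over the families of proper subgroups of $Y$ whose union contains every $y$ with $\langle y\rangle T=Y$. Sums of this kind appear in \cite{GM,Gar}.

\begin{teor}\label{formula}
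Let $G$ be a $\sigma$-elementary group whose socle $L_1\times\cdots\times L_m$ is a product of nonabelian simple groups. Let $T$ be the product of those $L_i$ for which $L_iC_G(L_i)=L_1C_G(L_1)$. Put $Y:=N_G(T)/C_G(T)$ and $k:=|G:N_G(T)|$. Then $Y/T$ is cyclic and
$$\beta_k(Y)\leq\sigma(G)\leq\beta_k(Y)+2^{k-1}-1+\nu,$$
where $\nu$ is the number of distinct prime divisors of $|Y/T|$. In particular $\sigma(G)/\beta_k(Y)$ tends to $1$ as $|G|\to\infty$.
\end{teor}

Our strategy has a parallel in the work of F.~Fumagalli, M.~Garonzi and A.~Mar\'oti \cite{FGM} on $S_n$ with $n$ even. There the intransitive subgroups in the covering are negligible in number, so the $n$-cycles decide the value of $\sigma(S_n)$. The matching lower bound comes from independent random choices, the point being that all but one class of overgroups of the $n$-cycles are too small to interfere.

We consider the action of $G$ on the simple factors of a nonabelian minimal normal subgroup $N$. Let $\mathscr C_N$ be the set of members of a minimal covering which do not contain $N$. The elements which do not act as full cycles are cheap to cover, and this forces $\mathscr C_N$ to cover an entire coset of $N$ consisting of full cycles. A random choice inside that coset turns $\mathscr C_N$ into one of the families $\mathscr U$ above. The diagonal subgroups with large blocks, which have no counterpart in $Y$, are too small to interfere. The outcome is
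$$\beta_k(Y)\leq|\mathscr C_N|\leq\sigma(G)<2|\mathscr C_N|.$$
Thus more than half of the members of the covering fail to contain $N$, which leaves no room for a second minimal normal subgroup. That a bound with the factor $2$ would suffice was observed in \cite{Gar}.

The Classification of Finite Simple Groups enters these proofs through Rowley's theorem on fixed points of automorphisms and the inequalities (\ref{simple}) below.

For Theorems \ref{main} and \ref{formula} it is enough to compute an expectation, where \cite{FGM} uses the Lov\'asz Local Lemma. The Local Lemma gives more for the wreath products below, which fall under the second alternative of Detomi and Lucchini. Let $\omega(G)$ be the largest size of a subset of $G$ in which any two distinct elements generate $G$. Clearly $\omega(G)\leq\sigma(G)$.

\begin{teor}\label{wreath}
Let $L$ be a nonabelian simple group with a maximal subgroup $M$ of index $u$ such that
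\begin{enumerate}
\item some $a\in M$ lies in no proper subgroup of index at most $u$ other than $M$;
\item every element of $L$ lies in a conjugate of $M$ or in a proper subgroup of index less than $u$.
\end{enumerate}
If $p$ is a large enough prime, then $G=L\wr A_p$ is $\sigma$-elementary and
$$u^p\leq\omega(G)\leq\sigma(G)\leq(1+o(1))u^p.$$
\end{teor}

For example, one can take $L=\mathrm{PSL}_2(q)$ with $q\geq4$ even and $M$ dihedral of order $2(q+1)$. So $\omega(A_5\wr A_p)$ and $\sigma(A_5\wr A_p)$ are both asymptotic to $6^p$. The use of the Local Lemma for pairwise generation is due to S.R.~Blackburn \cite{B}. Groups with socle $A_n^m$ which are cyclic modulo the socle were treated in \cite{AG}.

\section{Transitive elements and the local lemma}

Let $H$ be a subgroup of index $k$ in $G$. We call $x\in G$ \emph{transitive} (with respect to $H$) if $\langle x\rangle$ is transitive on the right cosets of $H$. In that case $x^k\in H$. The next lemma is an abstract form of a construction used for wreath products in \cite{GM,Gar}.

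\begin{lemma}\label{sections}
Let $H\leq G$ have index $k$.
\begin{enumerate}
\item The elements which are not transitive are covered by at most $2^{k-1}-1$ proper subgroups of $G$, each containing the core of $H$.
\item If $U<H$, then the transitive elements $x$ with $x^k\in U$ are covered by at most $|H:U|^{k-1}$ proper subgroups of $G$, each containing the core of $U$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the stabilizers of the nonempty sets of cosets of $H$ which omit the coset $H$ itself.

For (2), consider the sets of right cosets of $U$ which contain $U$ and have exactly one member inside each right coset of $H$. There are $|H:U|^{k-1}$ of them. Each is a nonempty proper subset of a transitive $G$-set, so its stabilizer is a proper subgroup containing the core of $U$. If $x$ is transitive and $x^k\in U$, then $\{U,Ux,\ldots,Ux^{k-1}\}$ is such a set, and $x$ stabilizes it.
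\end{proof}

In Section \ref{last} we need the symmetric form of the Local Lemma \cite[Corollary 5.1.2]{AS}. Here $e$ is Euler's number.

\begin{teor}[Erd\H{o}s and Lov\'asz]\label{local}
Suppose that each of finitely many events has probability at most $\rho$ and is mutually independent of all but at most $d$ of the others. If $e\rho(d+1)\leq1$, then with positive probability none of the events occurs.
\end{teor}

\section{Proof of Theorems \ref{main} and \ref{formula}}

Let $L$ be a nonabelian simple group and let $\mu\geq5$ be the least index of a proper subgroup of $L$. We have
\begin{equation}\label{simple}
|\Out(L)|<\mu,\qquad \mu^2\leq|L|.
\end{equation}
The first inequality is clear for alternating and sporadic groups, where $|\Out(L)|\leq4$. For groups of Lie type it is read off from \cite[Tables 5.1.A, 5.1.B]{KL} and \cite[Table 4]{GMPS}. The second inequality is contained in \cite{Lev}.

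We use two further results. By P.~Rowley \cite{Row}, every automorphism of a nonsolvable group fixes a nonidentity element. By C.E.~Praeger and J.~Saxl \cite{PS}, a primitive group of degree $n$ which does not contain $A_n$ has order at most $4^n$.

\begin{lemma}\label{invariant}
Every automorphism $\alpha$ of $L$ normalizes a subgroup $U$ with $1<U<L$ and $|U|^{2\mu-2}\geq|L|$.
\end{lemma}

\begin{proof}
We may assume that $\alpha\neq1$, so that $1<C_L(\alpha)<L$. If $C_L(\alpha)=\langle z\rangle$ has order $2$, then $C_L(z)$ is a proper $\alpha$-invariant subgroup of order at least $4$. So we can always achieve $|U|\geq3$, which is enough when $|L|\leq9^{\mu-1}$. This inequality holds if $L\not\cong A_\mu$, since then $|L|\leq4^\mu$. It also holds if $\mu\leq9$, since $|L|\leq\mu!\leq\mu^{\mu-1}$.

Finally let $L=A_\mu$ with $\mu\geq10$. Then $\alpha$ is induced by an element of $S_\mu$, and centralizers in $S_\mu$ have order at least $\mu-1$. So $U=C_L(\alpha)$ has order at least $(\mu-1)/2\geq\sqrt\mu$, and $|U|^{2\mu-2}\geq\mu^{\mu-1}\geq|L|$.
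\end{proof}

Suppose that $N=L_1\times\cdots\times L_m$, with each $L_i\cong L$, is a minimal normal subgroup of a group $G$. Then $G$ acts transitively on $I=\{1,\ldots,m\}$. By a \emph{block} we mean a block of imprimitivity of this action which contains $1$; we allow $\{1\}$ and $I$. The stabilizer of a block $B$ is denoted by $G_B$. A block is \emph{minimal} if it is minimal among those of size at least $2$. The following is a standard part of the O'Nan--Scott theorem.

\begin{lemma}\label{types}
Let $M$ be a maximal subgroup of $G$ with $1<M\cap N<N$. Then $M=N_G(M\cap N)$ and one of the following holds.
\begin{enumerate}
\item (Product type.) $M\cap N=\prod_{i\in I}(M\cap L_i)$.
\item (Diagonal type.) For some minimal block $B$, the group $M\cap N$ is the direct product of full diagonal subgroups of the groups $\prod_{i\in B'}L_i$, where $B'$ runs over the translates of $B$. In this case $|G:M|=|L|^{m-m/|B|}$.
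\end{enumerate}
In both cases $|G:M|\geq\mu^m$.
\end{lemma}

\begin{proof}
The group $M\cap N$ is normal in $M$ but not in $G$, so $M$ is its normalizer. Since $G=MN$, the group $M$ is transitive on $I$. By maximality, no $M$-invariant subgroup lies strictly between $M\cap N$ and $N$.

If the projections of $M\cap N$ to the $L_i$ are proper, then $M\cap N$ must equal the product of these projections, and (1) holds. Otherwise Scott's lemma \cite[p.~328]{Scott} gives the decomposition in (2) for some block $B$ with $|B|\geq2$. If $B$ properly contained a block of size at least $2$, then projecting to the translates of that block would produce an intermediate $M$-invariant subgroup. So $B$ is minimal.

The bound on $|G:M|=|N:M\cap N|$ is clear in case (1). In case (2) it follows from (\ref{simple}).
\end{proof}

For the rest of this section $G$ is a nonabelian $\sigma$-elementary group, and $\mathscr C$ is a covering of $G$ by $\sigma(G)$ maximal subgroups. For a minimal normal subgroup $N$ put
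$$\mathscr C_N:=\{M\in\mathscr C\ :\ N\not\leq M\}.$$
We recall three known facts, all restated in \cite[Section 2]{GKS}. The centre of $G$ is trivial \cite[Theorem 4]{Cohn}. The group $G$ has at most one abelian minimal normal subgroup \cite[Corollary 14]{DL}. If $N$ is abelian and complemented, then $\sigma(G)\leq2|N|-1$ \cite[Proposition 10]{DL}. The next lemma is also essentially in \cite{DL}.

\begin{lemma}\label{basic}
Let $N$ be a minimal normal subgroup of $G$.
\begin{enumerate}
\item Some coset of $N$ is covered by $\mathscr C_N$.
\item If $N$ is abelian, then $\sigma(G)<2|\mathscr C_N|$.
\item If $N$ is nonabelian and $M\in\mathscr C_N$, then $M\cap N\neq1$ and $C_G(N)\leq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma(G/N)>\sigma(G)$, the members of $\mathscr C$ containing $N$ miss some element, and hence a whole coset of $N$. This proves (1).

Suppose that some $M\in\mathscr C_N$ is a complement to $N$. As $Z(G)=1$, the subgroup $M$ is not normal, so it has $|N|$ conjugates. Each conjugate $M'$ belongs to $\mathscr C$. Otherwise its intersections with the members of $\mathscr C$ would form a covering of $M'\cong G/N$ of size at most $\sigma(G)$. Thus $|\mathscr C_N|\geq|N|$.

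If $N$ is abelian, then every member of $\mathscr C_N$ is a complement, and (2) follows. If $N$ is nonabelian, then by Rowley's theorem the subgroups $C_G(n)$ with $1\neq n\in N$ form a covering of $G$. So $\sigma(G)<|N|$, and no member $M$ of $\mathscr C_N$ is a complement. If $C_G(N)\not\leq M$, then $G=MC_G(N)$ normalizes $M\cap N$, which is impossible.
\end{proof}

Now fix a nonabelian minimal normal subgroup $N=L_1\times\cdots\times L_m$ of $G$. Each $M\in\mathscr C_N$ meets each coset of $N$ in exactly $|N|/|G:M|$ elements. So Lemmas \ref{types} and \ref{basic} give
\begin{equation}\label{many}
|\mathscr C_N|\geq\mu^m.
\end{equation}

Let $K_i:=L_iC_G(L_i)$. This is the group of elements which normalize $L_i$ and induce an inner automorphism on it, and it contains $NC_G(N)$. For a block $B$ put
$$K_B:=\bigcap_{i\in B}K_i,\qquad Q_B:=G_B/K_B.$$
We call $x\in G$ \emph{$B$-regular} if $x$ is transitive with respect to $G_B$ and the image of $x^{m/|B|}$ generates $Q_B$.

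\begin{lemma}\label{regular}
Let $B$ be a block with $|Q_B|<\mu^{|B|}$.
\begin{enumerate}
\item The elements which are not $B$-regular are covered by fewer than $\mu^m$ proper subgroups of $G$, each containing $NC_G(N)$.
\item There is a $B$-regular element $x$ such that $Nx$ is covered by $\mathscr C_N$. In particular $Q_B$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $l:=m/|B|$, $q:=|Q_B|$ and $b:=\mu^{|B|}$. Suppose that $x$ is transitive but not $B$-regular. Then $x^l\in U$, where $U/K_B$ is a proper cyclic subgroup of $Q_B$. There are at most $q$ such subgroups $U$, and each has index at most $q$ in $G_B$. By Lemma \ref{sections}, the elements which are not $B$-regular are covered by a family $\mathscr D$ of proper subgroups containing $NC_G(N)$ with
$$|\mathscr D|\leq2^{l-1}-1+q^l<b^{l-1}+(b-1)^l\leq b^l=\mu^m.$$

By (\ref{many}), the family $(\mathscr C\setminus\mathscr C_N)\cup\mathscr D$ has fewer than $\sigma(G)$ members, so it misses some element $x$. This element is $B$-regular. The members of $\mathscr C\setminus\mathscr C_N$ contain $N$, so they are disjoint from $Nx$. Hence $\mathscr C_N$ covers $Nx$.
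\end{proof}

The relation $K_i=K_j$ is a $G$-invariant equivalence relation on $I$. So
$$R:=\{i\in I\ :\ K_i=K_1\}$$
is a block. Put $r:=|R|$ and $k:=m/r$. We have $K_R=K_1$, and therefore
$$|Q_R|=|G_R:N_G(L_1)|\cdot|N_G(L_1):K_1|\leq r\,|\Out(L)|<r\mu\leq\mu^r.$$
Thus Lemma \ref{regular} applies to $R$. As in Theorem \ref{formula}, let $T:=\prod_{i\in R}L_i$ and $Y:=G_R/C_G(T)$, and identify $T$ with its image in $Y$. Then $T$ is the unique minimal normal subgroup of $Y$. Since $K_R=TC_G(T)$, the quotient $Y/T\cong Q_R$ is cyclic.

We next show that a member of $\mathscr C_N$ of diagonal type is either compatible with $R$ or has large blocks.

\begin{lemma}\label{blocks}
Let $M\in\mathscr C_N$ be of diagonal type, with minimal block $B$ of size $s$. If $B\not\subseteq R$, then $2\mu-1\leq s\leq k$.
\end{lemma}

\begin{proof}
Let $P$ be the pointwise stabilizer of $B$ in $G$. Then $|G_B:P|\leq s!$ and $P=(M\cap P)N$. An element of $M\cap P$ normalizes a full diagonal subgroup of $\prod_{i\in B}L_i$. So if it is inner on $L_1$, then it is inner on every $L_i$ with $i\in B$. Hence $P\cap K_1=K_B$, and $|Q_B|\leq s!\,|\Out(L)|<s!\,\mu$.

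Suppose that $s\leq2\mu-2$. The inequality of arithmetic and geometric means, applied to $2,\ldots,s$, gives
$$s!\leq\Big(\frac{s+2}{2}\Big)^{s-1}\leq\mu^{s-1}.$$
So $|Q_B|<\mu^s$, and $Q_B$ is cyclic by Lemma \ref{regular}. Since $K_B\leq K_1\leq G_B$, it follows that $K_1$ is normal in $G_B$. As $G_B$ is transitive on $B$, we get $K_i=K_1$ for all $i\in B$, contrary to $B\not\subseteq R$. Thus $s\geq2\mu-1$.

The block $B\cap R$ is properly contained in $B$, so it equals $\{1\}$. Applying $G_B$, we see that $B$ meets each of the $k$ translates of $R$ in at most one point. Hence $s\leq k$.
\end{proof}

We come to the main step.

\begin{prop}\label{random}
We have $\beta_k(Y)\leq|\mathscr C_N|$.
\end{prop}

\begin{proof}
By Lemma \ref{regular} there is an $R$-regular element $x$ such that $\mathscr C_N$ covers $Nx$. Write $N=T_1\times\cdots\times T_k$, where $T_1=T,T_2,\ldots,T_k$ are the conjugates of $T$. Every $g\in Nx$ permutes the $T_j$ in a single cycle. Let $\pi(g)$ be the image of $g^k$ in $Y$. Then $\pi(g)\in Ty$, where $y:=\pi(x)$ generates $Y$ modulo $T$.

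For $t\in T$ and $g\in Nx$ we have
$$(tg)^k=t\,(gtg^{-1})\cdots(g^{k-1}tg^{-(k-1)})\,g^k,$$
and the factors in parentheses centralize $T$. So $\pi(tg)=t\,\pi(g)$. It follows that $\pi$ maps every coset $Tg\subseteq Nx$ bijectively onto $Ty$.

Pick $n_j\in T_j$ for $2\leq j\leq k$, independently and uniformly at random, and put
$$\Phi:=Tn_2\cdots n_kx.$$
Each element of $Nx$ lies in $\Phi$ with probability $|T|^{1-k}$. Hence, for every $M\in\mathscr C_N$,
\begin{equation}\label{mean}
\mathbb E\,|M\cap\Phi|=\frac{|M\cap Nx|}{|T|^{k-1}}=\frac{|T|}{|G:M|}.
\end{equation}

Define the weight of a subgroup $U$ of $Y$ to be $|Y:U|^{k-1}$. For each $M\in\mathscr C_N$ we shall cover $\pi(M\cap\Phi)$ by proper subgroups of $Y$ whose total weight has expectation at most $1$.

\begin{enumerate}
\item[(i)] \emph{$M$ is of product type, or of diagonal type with $B\subseteq R$.}

Here $M\cap N=\prod_j(M\cap T_j)$, and $M$ permutes the factors transitively. So $1<M\cap T<T$ and $|G:M|=v^k$, where $v:=|T:M\cap T|$. The set $M\cap\Phi$ is either empty or a coset of $M\cap T$, of size $|T|/v$. By (\ref{mean}) it is nonempty with probability $v^{1-k}$.

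When it is nonempty, we use the single subgroup $N_Y(M\cap T)$. This is a proper subgroup of $Y$. It contains the image of $M\cap G_R$, and hence it contains $\pi(M\cap\Phi)$. It supplements $T$ and contains $M\cap T$, so its index is at most $v$. The expected weight is therefore at most $v^{1-k}v^{k-1}=1$.

\item[(ii)] \emph{$M$ is of diagonal type with $B\not\subseteq R$.}

Put $s:=|B|$ and $\delta:=1/(2\mu-2)$. We use one subgroup for each $z\in\pi(M\cap\Phi)$. As $z$ generates $Y$ modulo $T$, it permutes the $r$ simple factors of $T$ in a single cycle. By Lemma \ref{invariant}, the element $z^r$ normalizes a subgroup $U$ with $1<U<L_1$ and $|U|\geq|L|^\delta$. Then $z$ normalizes
$$W:=U\times U^z\times\cdots\times U^{z^{r-1}}.$$
So $N_Y(W)$ is a proper subgroup of $Y$ containing $z$, of index at most $|T:W|\leq|L|^{r(1-\delta)}$. Its weight is at most $|L|^{(m-r)(1-\delta)}$. By (\ref{mean}) and Lemma \ref{types}, the expected total weight is at most
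$$|L|^{r-m+m/s}\cdot|L|^{(m-r)(1-\delta)}=|L|^{m/s-\delta(m-r)}.$$
This is at most $1$, because Lemma \ref{blocks} gives
$$m-r=m\Big(1-\frac1k\Big)\geq\frac{m(s-1)}{s}\geq\frac{m}{\delta s}.$$
\end{enumerate}

The family $\mathscr C_N$ covers $\Phi$, and $\pi(\Phi)=Ty$. So for some choice of $n_2,\ldots,n_k$ we obtain a family $\mathscr U$ of proper subgroups of $Y$ which covers $Ty$ and has total weight at most $|\mathscr C_N|$.

Finally, let $z$ be any generator of $Y$ modulo $T$. Then $z^j\in Ty$ for some $j$ coprime to $|Y|$. Since $\langle z^j\rangle=\langle z\rangle$, the family $\mathscr U$ covers $z$ as well (compare \cite[Lemma 18]{DL}). This proves the proposition.
\end{proof}

Conversely, let $\mathscr U$ be a family attaining $\beta_k(Y)$. If $g$ is $R$-regular, then $g^k$ lies in the preimage in $G_R$ of a member of $\mathscr U$. By Lemma \ref{sections}(2),
\begin{equation}\label{upper}
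\text{the $R$-regular elements are covered by at most $\beta_k(Y)$ proper subgroups of $G$.}
\end{equation}
Combining this with Lemma \ref{regular}(1), Proposition \ref{random} and (\ref{many}), we obtain
\begin{equation}\label{half}
\sigma(G)<\beta_k(Y)+\mu^m\leq2|\mathscr C_N|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{half}) and Lemma \ref{basic}(2), we have $|\mathscr C_N|>|\mathscr C|/2$ for every minimal normal subgroup $N$ of $G$, abelian or not. Suppose that $N$ and $N'$ are distinct minimal normal subgroups. Then there exists $M\in\mathscr C_N\cap\mathscr C_{N'}$. One of the two subgroups, say $N$, is nonabelian. Lemma \ref{basic}(3) gives $N'\leq C_G(N)\leq M$, contradicting $M\in\mathscr C_{N'}$.

So $G$ has a unique minimal normal subgroup $N$. Any member of $\mathscr C_N$ is then a core-free maximal subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
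Let $X$ be a $\sigma$-elementary group with $\sigma(X)=n$. If $X$ is abelian, then $n=p+1$ for an odd prime $p$, and the dihedral group of degree $p$ has covering number $n$. Otherwise, by Theorem \ref{main} and Lemma \ref{basic}(1), a coset of $\soc(X)$ is covered by at most $n$ core-free maximal subgroups. One of these has index at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Theorem \ref{main} the socle is a minimal normal subgroup $N$, so the notation above applies, with $N_G(T)=G_R$. We have seen that $Y/T$ is cyclic. The lower bound follows from Proposition \ref{random}.

Let $\lambda:G\to Y/T$ be the transfer associated with the natural map $G_R\to Y/T$. If $g$ is transitive with respect to $G_R$, then $\lambda(g)$ is the image of $g^k$. Since $R$-regular elements exist, $\lambda$ is surjective. So the transitive elements which are not $R$-regular are covered by the preimages under $\lambda$ of the $\nu$ maximal subgroups of $Y/T$. The upper bound now follows from (\ref{upper}) and Lemma \ref{sections}(1).

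Finally, $\mu^m\to\infty$ as $|G|\to\infty$, and $2^{k-1}+\nu\leq2^{m-1}+\log_2(m\mu)=o(\mu^m)$. Since $\sigma(G)\geq\mu^m$ by (\ref{many}), the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{wreath}}\label{last}

Let $G=L\wr A_p$, and let $N=L_1\times\cdots\times L_p$ be its unique minimal normal subgroup. Implied constants depend only on $L$.

The subgroup $N_G(L_1)$ has index $p$ and maps onto $L$. Apply Lemma \ref{sections} to the preimages of the subgroups in hypothesis (2). This gives
$$\sigma(G)\leq2^{p-1}-1+u^p+O\big((u-1)^p\big)=(1+o(1))u^p.$$
A proper subgroup of $A_p$ containing a $p$-cycle is primitive, so it has order at most $4^p$. Hence $\sigma(G/N)\geq(p-1)!/4^p$, and $G$ is $\sigma$-elementary for large $p$.

It remains to prove that $\omega(G)\geq u^p$. Let $c\in A_p$ be a $p$-cycle, put $x:=(a,1,\ldots,1)c$, and let $\Pi$ be the conjugacy class of $x$. Then $x^p=(a,\ldots,a)\neq1$. An element of $C_N(x)$ is determined by its first coordinate, so $|C_G(x)|\leq p|L|$. For any subgroup $H$, the number of conjugates of $H$ containing $x$ is
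\begin{equation}\label{conjugates}
\frac{|G:N_G(H)|\cdot|H\cap\Pi|}{|\Pi|}\leq\frac{|G|}{|\Pi|}\leq p|L|.
\end{equation}

Let $\Omega$ be the set of right cosets of $M$ in $L$, and let $G$ act on $\Omega^p$ in product action. By hypothesis (1), the element $x$ has exactly one fixed point, and the stabilizer of this point is $M\wr A_p$. For $\alpha\in\Omega^p$ let $C(\alpha)$ be the set of elements of $\Pi$ which fix $\alpha$. These sets partition $\Pi$ into $u^p$ parts, each of size $n:=|\Pi|/u^p$.

\begin{lemma}\label{overgroups}
For large $p$, the element $x$ lies in $O(p^2)$ maximal subgroups of $G$. Those other than $M\wr A_p$ have index at least $(u+1)^{p-1}$.
\end{lemma}

\begin{proof}
Let $H$ be a maximal subgroup containing $x$. Since $1\neq x^p\in H\cap N$, Lemma \ref{types} leaves three cases.

\begin{enumerate}
\item[(i)] \emph{$N\leq H$.} For $p>23$, a proper subgroup of $A_p$ containing a $p$-cycle lies in an $S_p$-conjugate of $\mathrm{AGL}_1(p)$, or of some $\mathrm{P\Gamma L}_d(q)$ with $p=(q^d-1)/(q-1)$; see \cite[Theorem 3]{Jones}. So there are $O(p)$ conjugacy classes of such subgroups $H$. Their index is at least $p!/(2\cdot4^p)$.

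\item[(ii)] \emph{$H$ is of product type.} Here $H=N_G(U_1\times\cdots\times U_p)$, where the $U_i$ are conjugate proper subgroups of $L$, each containing $a$. There are $O(1)$ conjugacy classes of such subgroups $H$. If $|L:U_1|\leq u$, then every $U_i$ equals $M$ and $H=M\wr A_p$. Otherwise $|G:H|\geq(u+1)^p$.

\item[(iii)] \emph{$H$ is of diagonal type.} As $p$ is prime, $D:=H\cap N$ is a full diagonal subgroup of $N$, and $|G:H|=|L|^{p-1}\geq(u+1)^{p-1}$. Identify $D$ with $L_1$ by projection, and let $\gamma\in\Aut(L_1)$ correspond to the automorphism of $D$ induced by $x$. The element of $D$ with first coordinate $t$ has coordinate $(t^{\gamma^{-j}})^{x^j}$ in the factor $L_1^{x^j}$. So $\gamma$ determines $D$, and there are at most $|\Aut(L)|$ such subgroups $H$.
\end{enumerate}

The lemma now follows from (\ref{conjugates}).
\end{proof}

As in \cite{FGG}, form a graph on $\Pi$ by joining two elements if they lie in different parts and do not generate $G$. The group $G$ acts transitively on this graph by conjugation, so the graph is regular, say of valency $\Delta$. Every neighbour of $x$ lies in a maximal subgroup which contains $x$ and is different from $M\wr A_p$. By Lemma \ref{overgroups} and the inequality $|G|\leq p|L||\Pi|$,
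$$\Delta\leq O(p^3)\,\frac{|\Pi|}{(u+1)^p}=O(p^3)\Big(\frac{u}{u+1}\Big)^pn.$$
So $2e\Delta\leq n$ for large $p$.

We finish with N.~Alon's argument for independent transversals (see \cite[Section 5.5]{AS}). Select one element at random from each part $C(\alpha)$, independently and uniformly. For each edge consider the event that both of its ends are selected. This event has probability $n^{-2}$. It is mutually independent of the events attached to the edges which avoid its two parts, and at most $2n\Delta$ edges meet those two parts, counting the edge itself.

Since $e\cdot n^{-2}\cdot2n\Delta\leq1$, Theorem \ref{local} gives a selection containing no edge. Any two of the $u^p$ selected elements generate $G$, and the proof of Theorem \ref{wreath} is complete.

\end{document}
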